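\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{A short proof of the enclosure formulae\\
for an inverse source problem\\
for the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Short proofs are given of Ikehata's formulae, which tell when and where a
heat source was switched on from one measurement on the lateral boundary.
In coordinates along the edges of a space-time corner of the source, the
leading term of the indicator function is a product of elementary integrals
and is visibly nonzero. A single argument covers one and two space
dimensions, needs less regularity of the source, and gives the leading
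coefficient in closed form.

\noindent
AMS: 35R30, 80A23
\end{abstract}

\section{Introduction}

Fix $T>0$ and a smoothly bounded domain $\Omega\Subset\R^n$, $n\le 3$.
Suppose that the temperature $u$ obeys
\[
u_t=\triangle u+f\quad\text{in }\Omega\times\,]0,T[,\qquad u(\,\cdot\,,0)=0,
\]
where the source $f$ is unknown and vanishes before an unknown time $T_0$.

\medskip
\noindent{\bf Inverse Problem.}
Given $u$ and $\partial u/\partial\nu$ on $\partial\Omega\times\,]0,T[$, find
$T_0$ and locate the region in which the source starts to act.

\medskip
Point sources were treated by Yamatani--Ohnaka \cite{YO} and
El Badia--Ha Duong \cite{EH}. For distributed sources, Ikehata \cite{I2}
answered the question by the \emph{enclosure method}. His main result
(Theorems 2.2 and 2.3 of \cite{I2}, in the numbering of the arXiv version)
computes the support function, in space-time, of a source carried by polygons
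or by intervals. He also gave a formula for $T_0$ alone (Theorems 2.1 and 3.4
there). See \cite[Section 4.1]{I4} for a survey, and \cite{I3} for a use of
the same kind of asymptotics in a Cauchy problem.

The difficulty in the main result is a lower bound for an oscillatory
integral over a corner. In \cite{I2} the corner is cut into parallel slices.
For $n=2$ the leading coefficient then appears as a complex integral over a
triangle. It is shown to be nonzero by a second asymptotic analysis, based on
the divergence theorem and the face normals of a tetrahedron. For $n=1$ a
separate computation is made. We are not aware of another proof.

The purpose of this paper is to show that these computations disappear when
the \emph{edges} of the corner, one of which points along the time axis, are
taken as coordinate axes. The resulting proof has the following features:
\begin{itemize}
\item it needs only $\int_0^\infty e^{-\mu y}dy=\mu^{-1}$,
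$\int_0^\infty ye^{-\mu y}dy=\mu^{-2}$ and dominated convergence;
\item there is no separate non-vanishing argument;
\item the cases $n=1$ and $n=2$ are proved together;
\item the H\"older ($n=2$) and $C^2$ ($n=1$) assumptions of \cite{I2} are
reduced to continuity and differentiability, respectively, at one point.
\end{itemize}

The ingredients are known. The indicator functions, the localization at a
corner and the Taylor expansion of the density there are taken from
\cite{I2}; the method goes back to the elliptic source problem in \cite{I1}.
The product formula for the integral of an exponential over a simplicial cone
is classical (see Barvinok \cite{B}). Bl{\aa}sten--Liu
\cite[Lemmas 3.4 and 3.5]{BL} use it in corner scattering, together with a
scaling estimate of the remainder, and theirs is the closest argument to ours
that we know. Lemma 4.1 below is a version of the initial value theorem for
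the Laplace transform. Our contribution is to apply these tools to the
space-time corner, in a form that also absorbs the faster oscillation
occurring for $n=1$.

The main result is proved in Section 4. Section 3, which is independent of
it, gives short proofs of the formulae for $T_0$. No result of \cite{I2} is
used.

\section{Statement of results}

Throughout, $f$ is essentially bounded and is extended by zero outside
$\Omega\times\,]0,T[$.

\begin{definition}
Let $v$ be a smooth solution of $v_t+\triangle v=0$ depending on a large
parameter $\tau$. The associated \emph{indicator function} is
\[
I(\tau;s)=e^{\tau s}\int_0^T\!\!\int_{\partial\Omega}
\left(\frac{\partial v}{\partial\nu}u-\frac{\partial u}{\partial\nu}v\right)dS\,dt,
\qquad s\in\R.
\]
\end{definition}

Green's formula reads
\begin{equation}\label{green}
I(\tau;0)=\int_0^T\!\!\int_\Omega fv\,dx\,dt-\int_\Omega u(x,T)v(x,T)\,dx.
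\end{equation}
About $u$ we use only \eqref{green} and $u(\,\cdot\,,T)\in L^1(\Omega)$.
Both hold for classical solutions and for the usual variational ones.

\subsection{The starting time}

Assume the following.

\medskip
\noindent(A) The source $f$ is real and vanishes for $t<T_0$. For some
$\delta\in\,]0,T-T_0[$, either $f\ge0$ a.e.\ or $f\le0$ a.e.\ in
$S=\Omega\times\,]T_0,T_0+\delta[$, and
\[
M(\epsilon):=\int_{T_0}^{T_0+\epsilon}\!\!\int_\Omega|f|\,dx\,dt>0
\qquad\text{for all }\epsilon\in\,]0,\delta[.
\]

Assumptions (A.1), (A.2) of \cite{I2} imply (A): they give the sign
condition, and bound $M(\epsilon)$ from below by a positive multiple of a
power of $\epsilon$.

\begin{theorem}\label{time}
Assume {\rm(A)} and take $v=e^{\sqrt\tau\,x\cdot\omega-\tau t}$ with
$\omega\in S^{n-1}$. Then
\[
\lim_{\tau\to\infty}\frac{\log|I(\tau;0)|}{\tau}=-T_0.
\]
In particular, $|I(\tau;s)|$ tends to $0$ if $s<T_0$ and to $\infty$ if
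$s>T_0$.
\end{theorem}

\subsection{The starting time and the location}

Let $n=1$ or $2$. If $n=2$, let $c>0$ and let $\omega,\omega^\perp$ be
orthonormal. If $n=1$, let $c\ne0$ and put $\omega=\omega^\perp=1$. For
$\tau>c^{-2}$ take
\begin{equation}\label{v}
v(x,t)=e^{x\cdot z-(z\cdot z)t},\qquad
z=c\tau(\omega+i\beta\omega^\perp),\qquad
\beta=\sqrt{1-\frac1{c^2\tau}}.
\end{equation}
Since $z\cdot z=\tau+2ic^2\tau^2\beta\,\omega\cdot\omega^\perp$, we have
\[
|v|=e^{\tau\psi},\qquad\text{where }\psi(x,t)=c\,x\cdot\omega-t.
\]

Suppose that $f$ vanishes outside
\[
D=\bigcup_{j=1}^N P_j\times\,]T_j,T[,\qquad 0\le T_j<T.
\]
Here the $P_j\subset\Omega$ have disjoint closures and are open intervals
($n=1$) or interiors of polygons ($n=2$), not necessarily convex. Let $h_D$
be the support function of $D$, and set
\[
\omega(c)=\frac{(c\,\omega,-1)}{\sqrt{c^2+1}},\qquad
H=\max_{\overline D}\psi=\sqrt{c^2+1}\;h_D(\omega(c)).
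\]
We make three assumptions.

\medskip
\noindent(B.1) The direction $\omega(c)$ is \emph{regular} with respect to
$D$, that is, $\psi=H$ at exactly one point $p$ of $\overline D$.

\medskip
\noindent(B.2) $\sup_{x\in\Omega}\psi(x,T)<H$.

\medskip
\noindent(B.3) Near $p$, the source agrees a.e.\ in $D$ with a function
$\rho$ such that $\rho(p)\ne0$, and $\rho$ is continuous at $p$ if $n=2$,
differentiable at $p$ if $n=1$.

\medskip
As $\psi$ decreases in $t$, (B.1) forces $p=(x_0,T_j)$ for some $j$, where
$x_0$ is the only maximum point of $c\,x\cdot\omega$ on $\overline{P_j}$.
Thus $x_0$ is an end point of $P_j$, or a vertex of its convex hull. In the
latter case the interior angle $\theta$ of $P_j$ at $x_0$ lies in $]0,\pi[$,
because $\overline{P_j}\setminus\{x_0\}$ is contained in the open half plane
$c(x-x_0)\cdot\omega<0$.

Conditions (B.1) and (B.2) are those of \cite{I2}, and (B.3) is weaker than
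what is assumed there at every such end point or vertex. So the next theorem
contains Theorems 2.2 and 2.3 of \cite{I2}.

\begin{theorem}\label{main}
Assume {\rm(B.1)--(B.3)} and take $v$ as in \eqref{v}. Then
\begin{equation}\label{asym}
\lim_{\tau\to\infty}\tau^3e^{-\tau H}|I(\tau;0)|=K|\rho(p)|>0,
\qquad
K=\begin{cases}c^{-2}\sin\theta,&n=2,\\[1mm]
(\sqrt2\,|c|)^{-3},&n=1.\end{cases}
\end{equation}
Consequently
\[
\lim_{\tau\to\infty}\frac{\log|I(\tau;0)|}{\tau}=\sqrt{c^2+1}\;h_D(\omega(c))
\]
and
\[
\lim_{\tau\to\infty}|I(\tau;s)|=
\begin{cases}
0&\text{if }h_D(\omega(c))\le-s/\sqrt{c^2+1},\\
\infty&\text{if }h_D(\omega(c))>-s/\sqrt{c^2+1}.
\end{cases}
\]
\end{theorem}

\section{Proof of Theorem 2.1 and an extension}

\subsection{Proof of Theorem 2.1}

Write $v=e^{-\tau t}w(x)$. There are $R>0$ and a fixed choice of sign such
that, for large $\tau$,
\begin{equation}\label{w}
|w|\le e^{R\sqrt\tau}\ \text{ in }\Omega,\qquad
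\pm fw\ge e^{-R\sqrt\tau}|f|\ \text{ a.e.\ in }S.
\end{equation}
Let $0<\epsilon<\delta$ and $C=\|f\|_{L^1}+\|u(\,\cdot\,,T)\|_{L^1}$.
In \eqref{green} the integrand $fv$ has one sign on $S$, and all other
contributions come from $t\ge T_0+\delta$. Hence
\[
M(\epsilon)e^{-R\sqrt\tau-\tau(T_0+\epsilon)}-Ce^{R\sqrt\tau-\tau(T_0+\delta)}
\le|I(\tau;0)|\le Ce^{R\sqrt\tau-\tau T_0}.
\]
The first term dominates on the left, so all limit points of
$\tau^{-1}\log|I(\tau;0)|$ lie in $[-T_0-\epsilon,-T_0]$. Let $\epsilon\to0$.
The last assertion follows from $I(\tau;s)=e^{\tau s}I(\tau;0)$.
\hfill$\Box$

\subsection{Variable coefficients}

Consider $au_t=\nabla\cdot\gamma\nabla u+f$, where $a>0$ and the symmetric
positive definite matrix $\gamma$ are smooth on $\overline\Omega$. For
solutions of $av_t+\nabla\cdot\gamma\nabla v=0$, identity \eqref{green} holds
with conormal derivatives in $I$ and with $au(\,\cdot\,,T)$ in place of
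$u(\,\cdot\,,T)$.

Let $\varphi,a_0,\dots,a_q$ be smooth real functions on $\overline\Omega$
with
\begin{equation}\label{eik}
\gamma\nabla\varphi\cdot\nabla\varphi=a,\qquad
2\gamma\nabla\varphi\cdot\nabla a_0+(\nabla\cdot\gamma\nabla\varphi)a_0=0.
\end{equation}
No equations are imposed on $a_1,\dots,a_q$. Put
$L=\nabla\cdot\gamma\nabla-\tau a$, and let $w$ solve
\[
Lw=0\ \text{ in }\Omega,\qquad
w=e^{\sqrt\tau\varphi}\sum_{j=0}^q\tau^{-j/2}a_j\ \text{ on }\partial\Omega.
\]

\begin{theorem}
Assume {\rm(A)}, with the sign condition replaced by $\pm a_0f\ge\kappa|f|$
a.e.\ in $S$, for a fixed sign and some $\kappa>0$. Then the conclusions of
Theorem~\ref{time} hold for $v=e^{-\tau t}w$.
\end{theorem}

Since $f$ is bounded, this contains Theorem 3.4 of \cite{I2}.

\begin{proof}
We use a standard barrier argument. Choose $k$ with
$2ka-\nabla\cdot\gamma\nabla\varphi\ge2$, and put
$b=e^{(\sqrt\tau-k)\varphi}$ and $W=w-a_0e^{\sqrt\tau\varphi}$. By
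\eqref{eik}, for large $\tau$,
\begin{gather*}
Lb=\bigl\{-\sqrt\tau\,(2ka-\nabla\cdot\gamma\nabla\varphi)+O(1)\bigr\}b
\le-\sqrt\tau\,b,\\
LW=-(\nabla\cdot\gamma\nabla a_0)e^{\sqrt\tau\varphi}.
\end{gather*}
So $|LW|\le Cb$ in $\Omega$ and $|W|\le C\tau^{-1/2}b$ on $\partial\Omega$,
with $C$ independent of $\tau$. The two functions $Z=C\tau^{-1/2}b\pm W$ thus
satisfy $LZ\le0$ in $\Omega$ and $Z\ge0$ on $\partial\Omega$. As the zeroth
order coefficient of $L$ is negative, the weak maximum principle
\cite[Section 3.1]{GT} gives $Z\ge0$ in $\Omega$. Therefore
$w=e^{\sqrt\tau\varphi}(a_0+O(\tau^{-1/2}))$ uniformly. This gives \eqref{w}
for any $R>\max|\varphi|$, and Subsection 3.1 used nothing else about the
size of $w$.
\end{proof}

\section{Proof of Theorem 2.2}

\subsection{A Laplace integral over an orthant}

Let $Q=\,]0,\infty[^{\,n+1}$. For $y=(y_0,\dots,y_n)\in Q$ write
$|y|=y_0+\dots+y_n$.

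\begin{lemma}\label{laplace}
Let $m\in\{0,1\}$, and let $g$ be bounded and measurable on $Q$ with
\[
g(y)=g_0+\ell\cdot y+o(|y|^m)\quad\text{as }y\to0,
\]
where $\ell=0$ if $m=0$. Let $\mu=\mu(\tau)\in\mathbf C^{n+1}$ satisfy
$\operatorname{Re}\mu_k=\tau$ for all $k$, and
$\Pi:=\mu_0\cdots\mu_n=O(\tau^{n+1+m})$. Then
\[
\lim_{\tau\to\infty}\Pi\int_Qg(y)e^{-\mu\cdot y}\,dy=g_0.
\]
\end{lemma}

\begin{proof}
Write $g=g_0+\ell\cdot y+|y|^mr(y)$. Then $r$ is bounded on $Q$ and tends to
$0$ at the origin. Integrating one variable at a time, we get
\[
\Pi\int_Q(g_0+\ell\cdot y)e^{-\mu\cdot y}\,dy
=g_0+\sum_{k=0}^n\frac{\ell_k}{\mu_k}\longrightarrow g_0.
\]
The remainder contributes at most
\[
|\Pi|\int_Q|y|^m|r(y)|e^{-\tau|y|}\,dy
=\frac{|\Pi|}{\tau^{n+1+m}}\int_Q|y|^m|r(y/\tau)|e^{-|y|}\,dy,
\]
which tends to $0$ by dominated convergence.
\end{proof}

\subsection{Coordinates along the edges}

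Let $\xi_1,\dots,\xi_n$ point from $x_0$ along the sides of $P_j$ (into
$P_j$, if $n=1$). Since $x_0$ is the only maximum point of $c\,x\cdot\omega$
on $\overline{P_j}$, we can choose their lengths so that
$c\,\xi_k\cdot\omega=-1$. Put
\[
X(y)=\Bigl(x_0+\sum_{k=1}^ny_k\xi_k,\ T_j+y_0\Bigr),\qquad
J=|\det(\xi_1,\dots,\xi_n)|.
\]
The closures of $P_1,\dots,P_N$ are disjoint, and $0<\theta<\pi$ if $n=2$.
Hence $J>0$, and $X(Q)$ coincides with $D$ near $p$. Moreover,
\[
v(X(y))=v(p)e^{-\mu\cdot y},\qquad
\mu_0=z\cdot z,\qquad\mu_k=-z\cdot\xi_k\quad(1\le k\le n),
\]
and every $\mu_k$ has real part $\tau$.

The closure of $D\setminus X(Q)$ is a compact subset of $\overline D$ that
misses $p$. By (B.1) and (B.2) there is thus $\eta>0$ such that
$\psi\le H-\eta$ on $D\setminus X(Q)$ and on $\Omega\times\{T\}$. So
\eqref{green} becomes
\begin{equation}\label{loc}
I(\tau;0)=J\,v(p)\int_Qf(X(y))\,e^{-\mu\cdot y}\,dy+O(e^{\tau(H-\eta)}).
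\end{equation}

The size of $\Pi=\mu_0\cdots\mu_n$ is read off from \eqref{v}, since
$\beta\to1$:
\begin{itemize}
\item if $n=2$, then $\mu_0=\tau$, $|\mu_k|\sim c\tau\|\xi_k\|$ for $k=1,2$,
and $J=\|\xi_1\|\,\|\xi_2\|\sin\theta$, where $\|\cdot\|$ is the Euclidean
length;
\item if $n=1$, then $|\Pi|=J|z|^3$ and $|z|\sim\sqrt2\,|c|\tau$.
\end{itemize}
In both cases
\begin{equation}\label{K}
\tau^3J/|\Pi|\longrightarrow K>0.
\end{equation}

Take $m=2-n$, so that $\Pi=O(\tau^3)=O(\tau^{n+1+m})$. After a change of $f$
on a null set, (B.3) shows that $g=f\circ X$ satisfies the hypothesis of
Lemma~\ref{laplace} with $g_0=\rho(p)$. Therefore \eqref{loc} gives
\[
I(\tau;0)=\frac{J\,v(p)}{\Pi}\bigl(\rho(p)+o(1)\bigr)+O(e^{\tau(H-\eta)}).
\]
Together with $|v(p)|=e^{\tau H}$ and \eqref{K}, this proves \eqref{asym}.
Finally,
\[
|I(\tau;s)|\sim K|\rho(p)|\,\tau^{-3}e^{\tau(s+H)},
\]
which yields the remaining assertions, including the borderline case $s=-H$.
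\hfill$\Box$

\begin{remark}
Let $n=3$, let $\omega,\omega^\perp$ be orthonormal, and let the $P_j$ be
polyhedra. Suppose that near $x_0$ the set $P_j$ is a cone spanned by three
linearly independent vectors, and that $\rho$ is continuous at $p$. The same
proof applies with $m=0$, because $|\Pi|/\tau^4$ has a positive limit. It
gives Theorem~\ref{main} with $\tau^4$ in place of $\tau^3$ and another
constant $K>0$. We make no claim about other vertices.
\end{remark}

\end{document}
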